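# Exact selective inference after complete linkage clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The selective test of Gao, Bien and Witten compares two clusters found by hierarchical clustering using a truncated $\chi$ distribution. For complete linkage its truncation set has had to be handled by Monte Carlo. The same is true of the truncated $F$ test of Yun and Barber, for unknown variance, whenever there are more than two clusters. We give exact algorithms for both problems. With $n$ observations, the $\chi$ truncation set takes $O(n^2\log n)$ operations for each of the seven standard linkages, and we prove a matching lower bound for complete linkage. The $F$ truncation set, for any number of clusters, takes $O(n^2\log n)$ operations for six linkages and $O(n^2D\log n)$ for complete linkage, where $D$ is the depth of the dendrogram.

## 1 Introduction

Analysts often cluster their observations and then ask whether two of the clusters have different means. A classical test will tend to say yes even for pure noise, because the clusters were chosen to be far apart. Gao, Bien and Witten (2024) remove this bias by conditioning on the clusters. Their null distribution is truncated to the set of values of the statistic at which the same clusters would have been found.

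Using the test requires computing this set. Gao et al. do so for six of the seven standard linkages. For the seventh, complete linkage, they approximate the $p$-value by importance sampling. This is the default linkage of the R function `hclust`. Yun and Barber (2023) extend the test to unknown variance, and they use importance sampling for every linkage once there are three or more clusters. The present work computes all of these $p$-values exactly.

### 1.1 A four-point example

Consider the points $(2,1)$, $(1,-1)$, $(-1.5,0.5)$ and $(-1.5,-0.5)$, observed with unit noise variance. The last two merge at squared distance 1 and the first two at squared distance 5. The resulting cluster means are 3 apart.

Now slide the clusters horizontally until their means are $t$ apart. Under complete linkage the binding requirement is that $(1,-1)$ must not prefer the other cluster to its own partner:
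$$\max\{(t-0.5)^2+0.25,\ (t-0.5)^2+2.25\}>5.$$
Table 1 shows the resulting $p$-value and those for two other linkages.

**Table 1.** Tests for a difference in means in the four-point example.

| Linkage | Truncation set | Naive | Selective |
|---|---|---|---|
| Single | $t>2.679$ | 0.011 | 0.402 |
| Average | $t>2.436$ | 0.011 | 0.216 |
| Complete | $t>2.158$ | 0.011 | 0.114 |

In general there are of order $n^2$ such requirements, and each can involve a maximum over as many as order $n^2$ quadratics.

### 1.2 Background: truncation sets

Conditioning on selection in order to control type 1 error is developed in Fithian, Sun and Taylor (2014). Loftus and Taylor (2015) compute truncated $\chi$ and $F$ tests for selection events defined by quadratic inequalities. They restrict each inequality to a one-dimensional path, where it becomes a quadratic for the $\chi$ test and a quartic for the $F$ test. We use both reductions.

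Gao et al. observe that the sequence of merges is constant on their truncation set. For five linkages each comparison in this sequence is one quadratic inequality, and single linkage has a separate shortcut. Their cost is $O(n^2\log n)$, except that centroid and median linkage incur a further $O(n^2)$ for each inversion in the dendrogram.

Yun and Barber reduce their test to that of Gao et al. when there are $K=2$ clusters. When $K>2$ their path rescales some clusters and not others, so the sequence of merges changes along it. Yun and He (2024) study related tests for $k$-means. Chen and Gao (2026) allow an unknown covariance matrix, which we do not treat.

Complete linkage depends only on the ordering of the pairwise distances, a fact used by Balcan, Dick and Lang (2020) in another setting. One could therefore rerun the clustering at each of the $O(n^4)$ points where two distances cross. Our aim is a cost close to that of a single clustering.

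### 1.3 The homothetic framework

Both tests move the data along a path of the following kind. Write $d_{ij}(x)=\|x_i-x_j\|^2$ for the rows of $x\in\mathbb R^{n\times q}$.

**Definition 1.1.** A path $x(t)$ through $x$ is *homothetic* for the partition $\{C_1,\dots,C_K\}$ if there are functions $\kappa_k>0$ with
$$d_{ij}(x(t))=\kappa_k(t)\,d_{ij}(x)\qquad\text{for all } i,j\in C_k.$$

Along such a path each cluster keeps its own dendrogram, up to scale. Section 2 describes the selection event through these separate dendrograms, without reference to how their merges interleave. Table 2 summarizes the resulting algorithms.

**Table 2.** Cost of the truncation set for general $K$.

| Linkage | $\chi$, previous | $\chi$, here | $F$, previous | $F$, here |
|---|---|---|---|---|
| Complete | Monte Carlo | $\Theta(n^2\log n)$ | Monte Carlo | $O(n^2D\log n)$ |
| Centroid, median | $O(n^3)$ | $O(n^2\log n)$ | Monte Carlo | $O(n^2\log n)$ |
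| Single, average, weighted, Ward | $O(n^2\log n)$ | $O(n^2\log n)$ | Monte Carlo | $O(n^2\log n)$ |

The input is the matrix $(d_{ij})$ and the list of merges, both available from the clustering. Double centering this matrix gives, in $O(n^2)$ operations, the inner products among centered observations and cluster means that we need. Arithmetic, comparisons and square roots have unit cost. In Section 4 so does finding the real roots of a quartic.

## 2 Agglomerative clustering

A *group* is a binary tree whose leaves are observations. We also write $G$ for the set of leaves of the group $G$. Complete and single linkage define the dissimilarity $d(G,G')$ of disjoint groups as the maximum and the minimum, respectively, of $d_{ij}$ over $i\in G$ and $j\in G'$.

For the other linkages, give the leaves of $G$ either uniform weights $w_i^G=1/|G|$ or dyadic weights $w_i^G=2^{-\mathrm{depth}(i)}$. Put
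$$A(G,G')=\sum_{i\in G,\,j\in G'}w_i^Gw_j^{G'}d_{ij},\qquad Z(G,G')=A(G,G')-\tfrac12A(G,G)-\tfrac12A(G',G'),$$
so that $Z$ is the squared distance between the weighted centroids. The five *quadratic linkages* are as follows.

- Average and weighted linkage use $A$, with uniform and dyadic weights respectively.
- Centroid and median linkage use $Z$, with uniform and dyadic weights respectively.
- Ward linkage uses $2|G||G'|Z/(|G|+|G'|)$, with uniform weights.

The weights of a group are a convex combination of the weights of its two children. Hence $A$ can be tabulated for all pairs of nodes of a forest on $n$ leaves in $O(n^2)$ operations.

**Algorithm 1.** Start from $n$ singleton groups. Repeat $n-K$ times: merge the two current groups with the smallest dissimilarity, called the *height* of the merge. Return the resulting partition $\mathcal C(x)$.

Fix a partition $\mathcal C=\{C_1,\dots,C_K\}$, whose parts we call cells. The *restricted run* is Algorithm 1 with merges permitted only inside cells. It always ends at $\mathcal C$. A *cross pair* consists of two groups in different cells. It is *present* at a step if both groups are current just before that step.

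We call $x$ *regular* if at every step of the restricted run the minimizing pair is unique and no cross pair present has dissimilarity equal to the height. Almost every $x$ is regular. Indeed, given two distinct pairs of current groups, some group belongs to only one of them. Translating that group leaves one dissimilarity fixed, and the other takes any prescribed value only on a subset of a finite union of spheres. There are finitely many configurations of groups to consider.

Let $h_{k,1},h_{k,2},\dots$ be the successive heights of the merges inside $C_k$. These depend only on the observations in $C_k$, and they need not increase. Define the running maxima
$$\bar h_{k,s}=\max_{r\le s}h_{k,r},\qquad \bar h_{k,0}=-\infty.$$
Suppose the node $G$ is created by merge $s$ of its cell $C_k$, with $s=0$ for a leaf, and is absorbed by merge $s'$. Set
$$b(G)=\bar h_{k,s},\qquad e(G)=\bar h_{k,s'},\qquad \ell(G)=\max_{s<r\le s'}h_{k,r}.$$
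For the root $C_k$, define $b$ in the same way and put $e(C_k)=\infty$. Let $h^*=\max_k b(C_k)$.

A cross pair $(G,G')$ is an *obstruction* if one of the following holds:
$$G\text{ is not a root},\qquad b(G')<e(G)<e(G'),\qquad d(G,G')\le \ell(G);\tag{1}$$
$$G,G'\text{ are roots},\qquad \max\{b(G),b(G')\}<h^*,\qquad d(G,G')\le h^*.\tag{2}$$

**Lemma 2.1.** *For regular $x$ the following are equivalent.*

1. *$\mathcal C(x)=\mathcal C$.*
2. *At every step of the restricted run, every cross pair present has dissimilarity greater than the height.*
3. *There is no obstruction.*

*For single linkage they are also equivalent to $d_{ij}>h^*$ for all $i,j$ in different cells.*

The equivalence of the first two statements is the argument behind Theorem 2 of Gao et al. The third statement is the one that accommodates changes in the order of merges.

*Proof.* If statement 2 holds, then by induction the restricted and unrestricted runs agree. If it fails, they agree until the first failure. There Algorithm 1 merges a cross pair, and it can no longer return $\mathcal C$. For single linkage, the smallest dissimilarity of a cross pair is at every step the smallest distance between cells. This gives the last assertion.

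For statement 3, divide the merges of each cell into *blocks*, the maximal stretches on which $\bar h_{k,s}$ is constant. Call that constant the *value* of the block. The first merge of a block has height equal to its value, and the others have height at most its value.

We claim that the restricted run executes blocks without interruption, in strictly increasing order of value. Suppose every cell is between blocks. Each unfinished cell then offers a merge whose height is the value of its next block. By regularity the smallest offer is unique. All merges in that block are lower than the offers of the other cells, so the block is completed next. Every remaining block has a larger value, and the claim follows by induction.

It remains to find, for each cross pair, the largest height among the steps at which it is present. If the two nodes are not both roots, label them so that $e(G)<e(G')$. Then $G$ is absorbed first, during the block of value $e(G)$. The pair is present at some step exactly when $G'$ exists before that block starts, that is, when $b(G')<e(G)$. In that event there are two cases.

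- If $b(G)<e(G)$, the pair is present at the first merge of that block, and it is present in no later block. The largest height is $e(G)$, which equals $\ell(G)$.
- If $b(G)=e(G)$, then $G$ is created and absorbed within that block. The pair is present exactly at merges $s+1,\dots,s'$ of the cell of $G$, so the largest height is $\ell(G)$.

Two roots are present together at some step exactly when another block follows the creation of both. This is the middle condition in (2), and the largest height is then $h^*$. So statement 2 fails exactly when (1) or (2) holds for some pair. ∎

Along a homothetic path the nodes of $C_k$ do not change, and their values of $b$, $e$ and $\ell$ are multiplied by $\kappa_k(t)$. We compute these values once, in $O(n^2)$ operations.

### 2.1 Model and null hypotheses

The rows $x_i\sim N(\mu_i,\sigma^2I_q)$ are independent. We observe $\mathcal C(x)=\mathcal C$ with $K\ge2$ and compare the cells $C_1$ and $C_2$. Write $n_k=|C_k|$ and $n_0=n_1+n_2$, and let $\bar x_k$ and $\bar\mu_k$ denote averages over $C_k$. The hypotheses for known and unknown variance are, respectively,
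$$H_0:\ \bar\mu_1=\bar\mu_2,\qquad\qquad H_0':\ \mu_i\text{ is constant on }C_1\cup C_2.$$

Both paths below leave the rows outside $C_1\cup C_2$ fixed. If $C_1$ and $C_2$ are clusters of a point on the path, the other clusters are obtained by running Algorithm 1 on those fixed rows alone, so they are unchanged. Conditioning on the whole partition therefore gives the same truncation set as conditioning on the two tested clusters.

## 3 The truncated $\chi$ test

In this section $\sigma$ is known.

### 3.1 Statistic and null distribution

Let $T=\|\bar x_1-\bar x_2\|$ and $u=(\bar x_1-\bar x_2)/T$. For $t\ge0$ and $i\in C_k$ put
$$x_i(t)=x_i+c_k(t-T)u,\qquad c_1=\frac{n_2}{n_0},\quad c_2=-\frac{n_1}{n_0},\quad c_k=0\ \ (k\ge3).$$
This path is homothetic with every $\kappa_k=1$. The truncation set is $S_\chi=\{t\ge0:\mathcal C(x(t))=\mathcal C\}$.

Let $f_\chi$ be the density of $\sigma(1/n_1+1/n_2)^{1/2}\chi_q$. Theorem 1 of Gao et al. states that under $H_0$, conditionally on the selection of $C_1$ and $C_2$,
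$$P_\chi=\frac{\int_{S_\chi\cap[T,\infty)}f_\chi}{\int_{S_\chi}f_\chi}\sim U[0,1].$$

**Theorem 3.1.** *Let $x$ be regular with $T>0$. For each of the seven linkages, $S_\chi$ agrees outside a finite set with a union of $O(n^2)$ intervals. These can be listed in increasing order in $O(n^2\log n)$ operations. Hence $P_\chi$ is obtained exactly from $O(n^2)$ evaluations of the $\chi_q$ distribution function.*

### 3.2 Computing the $\chi$ truncation set

For complete linkage we treat the endpoints of each excluded interval as functions of the merge height. These functions have the form
$$f(y)=\begin{cases}a_f+\sqrt{y-r_f},&y\ge r_f,\\-\infty,&y<r_f.\end{cases}\tag{3}$$
Any two of them cross at most once. More precisely, if $r_f\ge r_g$, then
$$f(y)\le g(y)\quad\Longrightarrow\quad f(y')\le g(y')\ \text{ for all }y'\le y.\tag{4}$$
This holds because $f=-\infty$ below $r_f$, while $f-g$ is nondecreasing on $[r_f,\infty)$.

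The next lemma applies a folklore data structure, the mergeable Li Chao tree. We include its proof.

**Lemma 3.2.** *Fix a set $\mathcal Y$ of at most $n$ reals. Start with $N$ families, each containing one function of the form (3). Consider $Q$ requests, each of which either replaces two families by their union or asks for the minimum of a family at some $y\in\mathcal Y$. All requests can be served in $O((n+N+Q)\log n)$ operations.*

*Proof.* Arrange $\mathcal Y$ in a balanced binary search tree, with key $y_v$ at vertex $v$. A family is represented by a set of vertices closed under taking parents, each holding one function. We maintain the invariant that the minimum of the family at $y$ is attained by a function held on the path from the root to $y$. A query then costs $O(\log n)$.

Suppose two functions $f$ and $g$ arrive at the same vertex $v$, labeled so that $r_f\ge r_g$. We resolve this *collision* as follows.

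- If $f(y_v)\le g(y_v)$, keep $f$ at $v$ and send $g$ to the right child.
- Otherwise keep $g$ at $v$ and send $f$ to the left child.

The function sent down is discarded if the search tree has no such child. It is stored if the child is vacant, and otherwise it causes another collision. By (4), the function kept is no larger than the one sent down, both at $y_v$ and throughout the opposite subtree. So the minimum along every path is preserved.

To unite two representations rooted at $v$, return one of them if the other is empty. Otherwise unite their left subtrees, unite their right subtrees, and then resolve the collision at $v$.

Each collision discards a function or moves one down a level, and no function ever moves up. There are thus $O(N\log n)$ collisions altogether. Each recursive call with two nonempty arguments causes a collision and makes two further calls. All unions together therefore cost $O(Q+N\log n)$. ∎

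*Proof of Theorem 3.1.* The restricted run does not depend on $t$. Consider a cross pair in cells $k<l$ and put $c=c_k-c_l$. If $c=0$, its dissimilarity is constant, so it is never an obstruction. If $c\ne0$, its dissimilarity takes each value only finitely often. Hence $x(t)$ is regular for all but finitely many $t$, and Lemma 2.1 applies. In (1) and (2), only the final inequalities involve $t$.

For a quadratic linkage each dissimilarity is a polynomial in $t$ of degree at most two. The recursion for $A$ gives all coefficients in $O(n^2)$ operations, and each pair excludes at most one interval. For single linkage the same is true of the inequalities $d_{ij}(x(t))\le h^*$.

Now take complete linkage. For $i\in C_k$ and $j\in C_l$, let $p_{ij}=u^\top(x_i-x_j)$ and $r_{ij}=d_{ij}-p_{ij}^2$. Then
$$d_{ij}(x(t))=\big(c(t-T)+p_{ij}\big)^2+r_{ij}.$$
Let $f_{ij}^{\pm}$ be the function (3) with parameters $a=\mp p_{ij}$ and $r=r_{ij}$. For $G\subseteq C_k$ and $G'\subseteq C_l$, the inequality $d(G,G')\le y$ holds at $x(t)$ exactly when
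$$-\min_{i\in G,\,j\in G'}f^-_{ij}(y)\ \le\ c(t-T)\ \le\ \min_{i\in G,\,j\in G'}f^+_{ij}(y).\tag{5}$$
So each pair again excludes at most one interval. Evaluating all of these minima directly can take order $n^3$ operations, which Lemma 3.2 avoids.

Let $\mathcal Y$ be the set of merge heights, and replay the merges in order. For every current cross pair with $c\neq0$, maintain the two families in (5). Complete linkage heights increase strictly, so $\ell(G)=e(G)$ is the height at which $G$ is absorbed.

When $G_1$ and $G_2$ are about to merge at height $y$, do the following for every current $G'$ in another cell with $c\ne0$. Query the families of $(G_1,G')$ and $(G_2,G')$ at $y$, and record the two intervals (5). Then unite these families to obtain those of $(G_1\cup G_2,G')$. The pairs queried are exactly those satisfying the first two conditions in (1). After the last merge, query at $h^*$ the pairs of roots eligible under (2).

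There are $O(n^2)$ initial functions and $O(n^2)$ requests, so the cost is $O(n^2\log n)$. For every linkage we finish by sorting the excluded intervals and taking the complement of their union in $[0,\infty)$. ∎

The proof works for any unit vector $u$, given the projections $u^\top x_i$. It therefore also gives the truncation set of the single-feature test of Chen and Gao (2023), which translates the clusters in a different direction.

## 4 The truncated $F$ test

Now let $\sigma$ be unknown and $n_0\ge3$. Let $\bar x$ be the mean over $C_1\cup C_2$, and define $\Theta\in(0,\pi/2)$ by
$$\tan^2\Theta=\frac{\sum_{k\le2}n_k\|\bar x_k-\bar x\|^2}{\sum_{k\le2}\sum_{i\in C_k}\|x_i-\bar x_k\|^2}.$$
For $\theta\in(0,\pi/2)$ and $i\in C_k$ with $k\le2$, put
$$x_i(\theta)=\bar x+\frac{\sin\theta}{\sin\Theta}(\bar x_k-\bar x)+\frac{\cos\theta}{\cos\Theta}(x_i-\bar x_k),$$
and leave the other rows fixed. This path is homothetic, with $\kappa_1=\kappa_2=\cos^2\theta/\cos^2\Theta$ and $\kappa_k=1$ for $k\ge3$. Let
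$$R=(n_0-2)\tan^2\Theta,\qquad S_F=\{(n_0-2)\tan^2\theta:\mathcal C(x(\theta))=\mathcal C\}.$$
Let $f_F$ be the $F_{q,(n_0-2)q}$ density. Theorem 2 of Yun and Barber states that under $H_0'$, conditionally on $\mathcal C(x)=\mathcal C$,
$$P_F=\frac{\int_{S_F\cap[R,\infty)}f_F}{\int_{S_F}f_F}\sim U[0,1].$$

Let $D$ be the largest depth of the trees $C_1,\dots,C_K$, so that $1\le D<n$.

**Theorem 4.1.** *For every $K\ge2$, with probability one, $S_F$ agrees up to a null set with a finite union of intervals. These can be listed in increasing order in $O(n^2\log n)$ operations for single linkage and the five quadratic linkages, and in $O(n^2D\log n)$ operations for complete linkage. Hence $P_F$ can be computed exactly.*

### 4.1 Computing the $F$ truncation set

*Proof of Theorem 4.1.* Fix $\mathcal C$ and suppose for the moment that $\mu=0$. Then $\Theta$ has a positive density and is independent of the path $x(\cdot)$. Since $x(\Theta)=x$ is almost surely regular, Fubini's theorem shows that almost surely $x(\theta)$ is regular for almost every $\theta$. The same holds for all $\mu$, because the Gaussian laws are equivalent. We may therefore use Lemma 2.1.

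Each $d_{ij}(x(\theta))$ is a trigonometric polynomial of degree at most two, and so is each $\kappa_k(\theta)$. Substituting $\tau=\tan(\theta/2)$ and multiplying by $(1+\tau^2)^2$ turns such a function into a polynomial of degree at most four. An inequality between two such functions thus holds on $O(1)$ intervals, which are found in $O(1)$ operations.

The function $h^*(\theta)$ is the larger of a constant and a multiple of $\kappa_1(\theta)$. Consequently, for a quadratic linkage, each of (1) and (2) is a Boolean combination of $O(1)$ such inequalities. The recursion for $A$ supplies all their coefficients in $O(n^2)$ operations. For single linkage we use the inequalities $d_{ij}(x(\theta))\le h^*(\theta)$. In both cases there are $O(n^2)$ excluded intervals, and sorting them proves the first bound.

For complete linkage, fix a node $G\subset C_k$ that is not a root, and another cell $C_l$. From here on $b$ and $e$ denote values at the observed data. We compute the set of $\theta$ at which (1) holds for $G$ and some $G'\subseteq C_l$. The eligible nodes $G'$ are those with
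$$b(G')<\lambda(\theta)<e(G'),\qquad\text{where }\ \lambda(\theta)=e(G)\,\kappa_k(\theta)/\kappa_l(\theta).$$
The function $\lambda$ is either strictly monotone or a constant different from every height in $C_l$. So for all but finitely many $\theta$, the eligible nodes form the partition of $C_l$ obtained by cutting its dendrogram at $\lambda(\theta)$. Sweep $\theta$ in a direction in which $\lambda$ does not decrease. The partition then changes only by merges, at most $n_l-1$ times.

For each current part $G'$ we keep the count
$$\#\{(i,j)\in G\times G':\ d_{ij}(x(\theta))>\kappa_k(\theta)e(G)\}.$$
Condition (1) holds for some $G'$ exactly when one of these counts is zero. Each pair $(i,j)$ changes status $O(1)$ times. We sort these changes together with the merges and process them in order. A union–find structure locates the part containing $j$, counts are added when parts merge, and we track how many counts are zero.

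This sweep costs $O(|G|n_l\log n)$ and produces $O(|G|n_l)$ intervals. Each observation lies in at most $D$ nodes that are not roots, so $\sum_G|G|\le nD$. Summing over $G$ and $l$ gives $O(n^2D\log n)$ operations and $O(n^2D)$ intervals.

Condition (2) for roots $C_k$ and $C_l$ is handled by a sweep with a single count, at cost $O(n_kn_l\log n)$. This must be done for all pairs of roots, including those with $k,l\ge3$, because $h^*$ varies with $\theta$. A final sort gives the union of all excluded intervals. ∎

For complete linkage the bound is $O(n^2\log^2n)$ on balanced dendrograms and $O(n^3\log n)$ in the worst case. We do not know whether the factor $D$ can be removed.

## 5 Choosing the number of clusters by height

Instead of fixing $K$, one may stop just before the first merge whose height exceeds a prespecified $h_0$. This rule returns $\mathcal C$ exactly when three things happen: the first $n-K$ merges produce $\mathcal C$, none of them is higher than $h_0$, and the next one is. By Lemma 2.1, for regular data this means that (1) holds for no pair and
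$$h^*\le h_0<d(C_k,C_l)\qquad\text{for all }k\ne l.$$
These inequalities replace (2) and are solved in the same way, with $h_0$ added to $\mathcal Y$ in Section 3. The costs in Theorems 3.1 and 4.1 are unchanged. Conditioning on the partition now also accounts for the choice of $K$.

## 6 Optimality

We show that Theorem 3.1 cannot be improved for complete linkage, even by the logarithm. An algebraic computation tree is a program using arithmetic, square roots and sign tests. Ben-Or (1983) proved that if such a tree decides membership in a set $W\subseteq\mathbb R^N$ with $w$ connected components, then its depth is at least $c\log w-c'N$, for absolute constants $c,c'>0$.

**Theorem 6.1.** *Let $n=3m+1$ with $m\ge2$, let $q=n-1$ and $K=3$, and use complete linkage. Then $S_\chi$ can have $m^2$ distinct gaps. Any algebraic computation tree that lists the intervals of $S_\chi$ in order, up to a finite set, for every regular input with $T>0$ has depth $\Omega(n^2\log n)$.*

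*Proof.* Put $N=m^2$, $\delta=1/(6m)$ and $\eta=\delta^2/(40N)$. Given numbers $s_{aj}\in[\delta/8,\delta/4]$ for $1\le a,j\le m$, we build a data set whose truncation set encodes them.

*The data.* The cell $C_1$ consists of $2m$ points $a^\pm$ with first coordinate $\pm\delta$. The cell $C_3$ consists of $m$ points $j$ with first coordinate $0$. We prescribe the squared distances
$$d_{a^+a^-}=1-5\delta^2+\epsilon,\qquad d_{a^\pm j}=1-\eta+\delta^2-(s_{aj}\pm\delta)^2,$$
and give every other pair within a cell squared distance $1+\epsilon$. Here $\epsilon$ stands for a fixed number in $(0,\eta)$, different for each pair.

To see that these distances are Euclidean, subtract the squared differences of the first coordinates. The remainders $r_{ij}$ satisfy $|r_{ij}-1|\le9\delta^2$ for $i\neq j$. If $\sum_i v_i=0$, then
$$\sum_{i\ne j}v_iv_jr_{ij}\le-\|v\|^2+27m\delta^2\|v\|^2\le0.$$
By the criterion of Schoenberg (1935), this inequality means that the $r_{ij}$ are the squared distances of $3m$ points in $\mathbb R^{3m-1}$.

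Finally let $C_2$ be the single point $\bar x_1-3u$, where $u$ is the first coordinate vector. Then $T=3$ and $u$ is the direction of the path. The whole distance matrix is computed from the $s_{aj}$ in $O(n^2)$ operations.

*The truncation set.* The path translates $C_1$ by $su$, where $s=(t-3)/(2m+1)$. Restrict attention to $0\le s\le\delta/2$. The point $C_2$ stays at squared distance more than 2 from all others, and
$$d_{a^\pm j}(s)=1-\eta+(s-s_{aj})(s+s_{aj}\pm2\delta)\ge1-2\delta^2.$$
The first $m$ merges therefore form the groups $G_a=\{a^+,a^-\}$. Afterwards every dissimilarity within a cell lies in $(1,1+\eta)$, while
$$1-\eta+\delta|s-s_{aj}|\ \le\ d(G_a,\{j\})\ \le\ 1-\eta+3\delta|s-s_{aj}|.$$
This has two consequences.

- If $|s-s_{aj}|>2\eta/\delta$ for all $a$ and $j$, every remaining cross pair has dissimilarity above $1+\eta$, and Algorithm 1 returns $\mathcal C$.
- If $|s-s_{aj}|\le\eta/(3\delta)$ for some $a$ and $j$, merge $m+1$ joins a cross pair, and $s$ is excluded.

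The first case includes $s=0$. So the observed data are regular and have clustering $\mathcal C$, and their list of merges does not depend on the $s_{aj}$.

Let $E$ be the union of the closed excluded intervals of positive length in $[0,\delta/2]$. We have shown that
$$\{s_{aj}:1\le a,j\le m\}\ \subseteq\ E\ \subseteq\ \bigcup_{a,j}\,[\,s_{aj}-2\eta/\delta,\ s_{aj}+2\eta/\delta\,].\tag{6}$$
Since $5\eta/\delta=\delta/(8N)$, the $s_{aj}$ can be placed at least $5\eta/\delta$ apart in any prescribed order. For such a choice (6) gives at least $N$ distinct gaps.

*The lower bound.* Suppose a tree of depth $L$ lists $S_\chi$ in order. A greedy scan of its output decides, in $O(L+N)$ operations, whether $E$ contains $N$ points at mutual distance at least $5\eta/\delta$. Let $W\subseteq[\delta/8,\delta/4]^N$ be the set of inputs for which it does. Then membership in $W$ is decided in depth $O(L+n^2)$.

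By (6), $W$ contains an input in each of the $N!$ orders. It contains no input with two equal entries, because $E$ is then covered by $N-1$ intervals of length $4\eta/\delta$. Hence $W$ has at least $N!$ connected components. Ben-Or's theorem gives $L=\Omega(N\log N)=\Omega(n^2\log n)$. ∎
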